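\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\e{\varepsilon}
\def\Gp{\mathbb{G}_p}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathscr A}

\title{A short proof of the existence, uniqueness and universality of the $p$-Gurari\u\i\ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\bf Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s proved that, for $0<p\leq 1$, there is exactly one separable $p$-Banach space of almost universal disposition, and that every separable $p$-Banach space embeds isometrically into it. We give a short, self-contained proof.

The space is built by a greedy recursion which needs no special family of finite-dimensional spaces. Uniqueness and universality come together from Baire's theorem, applied to the compact set of all $p$-seminorms on a direct sum that extend the $p$-norms of the summands.}
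\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Separable Banach spaces of almost universal disposition were introduced by Gurari\u\i\ \cite{g}. Lusky \cite{l} showed that any two of them are isometric, and Kubi\'s and Solecki \cite{ks} found elementary proofs of this fact and of isometric universality. Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s \cite{cgk} extended the theory to $p$-Banach spaces. Their main result is Theorem~\ref{main} below. A later treatment through Fra\"\i ss\'e sequences can be found in \cite[Chapter 6]{cc}.

The proof in \cite{cgk}, like the one for $p=1$ in \cite{gk}, involves two approximation schemes. For existence, one singles out a countable family of ``rational'' spaces and embeddings, amalgamates these by push-outs, and returns to arbitrary embeddings by perturbation. For uniqueness, one builds two sequences of almost isometries with summable errors, and checks that they converge to mutually inverse maps.

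There are other routes for $p=1$. The game of Kubi\'s \cite{game} gives quick proofs of uniqueness and universality, but it takes existence as known and starts from a stronger extension property, which must first be derived from the definition. Ben Yaacov \cite{by} avoids summable errors by developing a calculus of approximate isometries and, on top of it, a general metric Fra\"\i ss\'e theory. Ben Yaacov and Henson \cite{byh} work with spaces of types and atomic models.

\subsection{The plan of the paper}
Our proof needs neither of the two schemes, nor any general theory. Its only tool is the gluing formula of Section~\ref{sec:amalgams}, which is used twice.

In Section~\ref{sec:main} we list countably many requests and grant each of them whenever this is possible. We never need to know which requests can be granted, and so no finite-dimensional space has to be approximated by a special one.

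In Section~\ref{sec:uni} we consider all the ways of placing two spaces $X$ and $U$ inside a third. They form a compact space. If $X$ is separable and $U$ is of almost universal disposition, then in a generic position $X$ is contained in $U$. This is universality. If the hypotheses also hold with the roles exchanged, then generically $X=U$. This is uniqueness.

Section~\ref{closing}, which is not needed for the main theorem, contains a sharp form of homogeneity and an account of the ideas we have borrowed. Apart from the basic facts recalled next, we use only the theorems of Tychonoff and Baire and the separability of $C(S)$ for a compact metric space $S$.

\subsection{$p$-Banach spaces}
Throughout, $p\in(0,1]$ is fixed and $\K$ is $\mathbb R$ or $\mathbb C$. By a \emph{gauge} on a linear space $L$ we mean the $p$-th power of a $p$-seminorm, that is, a function $N:L\to[0,\infty)$ such that
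$$
N(\lambda z)=|\lambda|^pN(z)\qquad\text{and}\qquad N(z+w)\leq N(z)+N(w).
$$
Note that $|N(z)-N(w)|\leq N(z-w)$. If $N$ vanishes only at $0$, then $\|\cdot\|=N^{1/p}$ is a \emph{$p$-norm}, and $L$ is a \emph{$p$-Banach space} if the metric $\|z-w\|^p$ is complete. In general, $N^{1/p}$ induces a $p$-norm on $L/\{N=0\}$, and we call the resulting space $L_N$. Finite-dimensional $p$-normed spaces carry their usual topology and are complete; see \cite{kpr} for background. An inclusion between $p$-normed spaces is always understood to preserve the $p$-norm.

A linear map $f$ is an \emph{$\e$-isometry} if $(1-\e)\|x\|\leq\|f(x)\|\leq(1+\e)\|x\|$ for all $x$. For $\e=0$ we speak of an \emph{isometry}, which need not be onto. It is convenient to measure the error in $p$-th powers, so we define the \emph{defect} $d(f)$ of an operator $f$ as the least $\delta\geq0$ such that
$$
\bigl|\,\|f(x)\|^p-\|x\|^p\bigr|\leq\delta\|x\|^p\qquad\text{for all }x.
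$$
An $\e$-isometry has defect at most $\e^p$, because $|t^p-1|\leq|t-1|^p$ for $t\geq0$. Conversely, given $\e>0$, every operator of sufficiently small defect is an $\e$-isometry.

\subsection{Amalgams}\label{sec:amalgams}
Let $X$ and $Y$ be $p$-normed spaces, regarded as subspaces of the algebraic direct sum $X\oplus Y$. An \emph{amalgam} of $X$ and $Y$ is a gauge $N$ on $X\oplus Y$ which agrees with $\|\cdot\|^p$ on $X$ and on $Y$. The space $(X\oplus Y)_N$ then contains both $X$ and $Y$, with $x\in X$ and $y\in Y$ identified exactly when $N(x-y)=0$.

\begin{lemma}\label{glue}
Let $E$ be a subspace of $X$ and let $f:E\to Y$ be an operator with $d(f)\leq\delta$. Then $X$ and $Y$ have an amalgam $N$ such that $N(e-f(e))\leq\delta\|e\|^p$ for all $e\in E$.
\end{lemma}

\begin{proof}
The formula
$$
N(x+y)=\inf_{e\in E}\Bigl(\|x-e\|^p+\|y+f(e)\|^p+\delta\|e\|^p\Bigr)
$$
defines a gauge, since the bracket is a gauge in the variable $(x,y,e)$. Clearly $N(e-f(e))\leq\delta\|e\|^p$, and the choice $e=0$ gives $N(x)\leq\|x\|^p$ and $N(y)\leq\|y\|^p$. The reverse inequalities hold because, for every $e\in E$,
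\begin{align*}
\|x-e\|^p+\|f(e)\|^p+\delta\|e\|^p&\geq\|x-e\|^p+\|e\|^p\geq\|x\|^p,\\
\|e\|^p+\|y+f(e)\|^p+\delta\|e\|^p&\geq\|f(e)\|^p+\|y+f(e)\|^p\geq\|y\|^p.\qedhere
\end{align*}
\end{proof}

\section{Construction of a space of almost universal disposition}\label{sec:main}

A $p$-Banach space $U$ is \emph{of almost universal disposition} (for finite-dimensional $p$-Banach spaces) if the following holds: whenever $g$ is an isometry from a subspace $X$ of $U$ into a finite-dimensional $p$-Banach space $Y$, and $\e>0$, some $\e$-isometry $f:Y\to U$ satisfies $f\circ g=\mathrm{id}_X$. Equivalently, $f\circ g=\mathrm{id}_X$ can be achieved with $d(f)$ as small as we please.

\begin{theorem}[\cite{cgk}]\label{main}
Let $0<p\leq1$. A separable $p$-Banach space of almost universal disposition exists, any two such spaces are related by a surjective isometry, and every separable $p$-Banach space admits an isometry into each of them.
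\end{theorem}

This section deals with existence. For $k\geq1$, let $S_k$ be the Euclidean unit sphere of $\K^k$, and fix a countable base $\mathscr B_k$ for the topology of $C(S_k)$. The \emph{profile} of a tuple $z=(z_1,\dots,z_k)$ in a $p$-normed space is the function $\rho_z\in C(S_k)$ given by
$$
\rho_z(\lambda)=\|\lambda_1z_1+\dots+\lambda_kz_k\|^p.
$$
For two $k$-tuples in the same space, the triangle inequality gives
\begin{equation}\label{lip}
\|\rho_z-\rho_w\|_\infty\leq\sum_{j=1}^k\|z_j-w_j\|^p.
\end{equation}

\begin{lemma}\label{closed}
There is a separable $p$-Banach space $U$ with the following property. If $Z\supset U$ is a $p$-normed space, $x\in U^n$, $y\in Z^m$ (where $n+m\geq1$) and $\eta>0$, then $\|\rho_{(x,u)}-\rho_{(x,y)}\|_\infty<\eta$ for some $u\in U^m$.
\end{lemma}

\begin{proof}
Regard $\K^0\subset\K^1\subset\cdots$ as subspaces of the space $c_{00}$ of finitely supported sequences. Call a vector of $c_{00}$ rational if its coordinates have rational real and imaginary parts. A \emph{request} is a triple $(a,m,B)$, where $a$ is an $n$-tuple of rational vectors and $B\in\mathscr B_{n+m}$. A $p$-normed space $W$ containing the entries of $a$ \emph{grants} this request if $\rho_{(a,w)}\in B$ for some $w\in W^m$. There are countably many requests. List them as $R_0,R_1,\dots$, each one infinitely often.

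We define $p$-normed spaces $0=E_0\subset E_1\subset\cdots$, each carried by some $\K^k$. Let $R_i=(a,m,B)$. If $E_i$ contains the entries of $a$, and some finite-dimensional $W\supset E_i$ grants $R_i$, let $E_{i+1}$ be such a $W$, with coordinates chosen by extending the unit basis of $E_i$. Otherwise let $E_{i+1}=E_i$. Let $U$ be the completion of $\bigcup_iE_i$. The rational vectors of $\bigcup_iE_i$ form a countable dense subset $D$ of $U$.

Now let $Z,x,y,\eta$ be as in the statement. Choose $a\in D^n$ with $\sum_j\|x_j-a_j\|^p<\eta/3$, and then $B\in\mathscr B_{n+m}$ of diameter less than $\eta/3$ with $\rho_{(a,y)}\in B$. Take $i$ such that $R_i=(a,m,B)$ and $E_i$ contains the entries of $a$. The subspace of $Z$ spanned by $E_i$ and $y_1,\dots,y_m$ is finite-dimensional and grants $R_i$. Hence $E_{i+1}$ grants $R_i$ too, so $\rho_{(a,u)}\in B$ for some $u\in U^m$. By (\ref{lip}) and the choice of $B$, consecutive terms of the list
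$$
\rho_{(x,u)},\quad\rho_{(a,u)},\quad\rho_{(a,y)},\quad\rho_{(x,y)}
$$
are less than $\eta/3$ apart.
\end{proof}

\begin{proposition}\label{exists}
The space $U$ of Lemma~\ref{closed} is of almost universal disposition.
\end{proposition}

\begin{proof}
Let $g:X\to Y$ be an isometry, with $X\subset U$ and $Y\neq0$ finite-dimensional, and let $\delta>0$. As $d(g)=0$, Lemma~\ref{glue} places $U$ and $Y$ in a $p$-normed space $Z$ in which $g$ becomes the inclusion of $X$ in $Y$. Extend a basis $x=(x_1,\dots,x_n)$ of $X$ to a basis $(x,y)$ of $Y$, and put $c=\min\rho_{(x,y)}>0$. Take $u$ from Lemma~\ref{closed} with $\eta=c\delta$, and define $f:Y\to U$ by $f(x_j)=x_j$ and $f(y_j)=u_j$. Then $f\circ g=\mathrm{id}_X$. If the coordinate vector $\lambda$ of $v\in Y$ has Euclidean length one, then
$$
\bigl|\,\|f(v)\|^p-\|v\|^p\bigr|=|\rho_{(x,u)}(\lambda)-\rho_{(x,y)}(\lambda)|<c\delta\leq\delta\|v\|^p.
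$$
By homogeneity, $d(f)\leq\delta$.
\end{proof}

\section{Uniqueness and universality}\label{sec:uni}

Given $p$-Banach spaces $X$ and $U$, let $\A(X,U)$ be the set of their amalgams, with the topology of pointwise convergence. It is nonempty, as it contains $x+u\mapsto\|x\|^p+\|u\|^p$. It is also a closed subset of the product
$$
\prod_{x\in X,\ u\in U}\bigl[\,0,\ \|x\|^p+\|u\|^p\,\bigr].
$$
So $\A(X,U)$ is a compact Hausdorff space, and Baire's theorem applies to it.

\begin{lemma}\label{dense}
If $U$ is of almost universal disposition, then for each $x\in X$ and $r>0$ the set
$$
O(x,r)=\{N\in\A(X,U): N(x-u)<r\text{ for some }u\in U\}
$$
is open and dense in $\A(X,U)$.
\end{lemma}

\begin{proof}
It is a union of open sets. To prove density, fix $N\in\A(X,U)$ and a finite set $A\subset X\oplus U$. We look for $M\in O(x,r)$ arbitrarily close to $N$ on $A$.

Choose finite-dimensional subspaces $E\subset X$ and $F\subset U$ such that $x\in E$ and $A\subset E\oplus F$, and let $\delta>0$. Applying the hypothesis on $U$ to the natural isometry $F\to(E\oplus F)_N$, we get a linear map $f:E\oplus F\to U$ which is the identity on $F$ and satisfies
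$$
\bigl|\,\|f(z)\|^p-N(z)\bigr|\leq\delta N(z)\qquad(z\in E\oplus F).
$$
In particular $d(f|_E)\leq\delta$. So Lemma~\ref{glue} provides $M\in\A(X,U)$ with $M(e-f(e))\leq\delta\|e\|^p$ for all $e\in E$.

For $z=e+v\in E\oplus F$ we have $z-f(z)=e-f(e)$ and $M(f(z))=\|f(z)\|^p$. Therefore
$$
|M(z)-N(z)|\leq M(z-f(z))+\bigl|\,\|f(z)\|^p-N(z)\bigr|\leq\delta\bigl(\|e\|^p+N(z)\bigr).
$$
For small $\delta$, the amalgam $M$ is thus as close to $N$ on $A$ as we wish, and $M(x-f(x))\leq\delta\|x\|^p<r$.
\end{proof}

Since $\A(X,U)$ is nonempty, the next result and Proposition~\ref{exists} prove Theorem~\ref{main}.

\begin{theorem}\label{generic}
Let $X$ and $U$ be separable $p$-Banach spaces, with $U$ of almost universal disposition. Then the amalgams of the form
$$
N(x+u)=\|h(x)+u\|^p,\qquad h:X\to U\text{ an isometry},
$$
are dense in $\A(X,U)$. If $X$ is of almost universal disposition as well, then those given by surjective isometries are dense.
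\end{theorem}

\begin{proof}
Let $D$ be a countable dense subset of $X$. By Lemma~\ref{dense} and Baire's theorem,
$$
\mathscr G=\bigcap_{x\in D}\ \bigcap_{n\geq1}O(x,1/n)
$$
is a dense $G_\delta$ set. Take $N\in\mathscr G$ and view $X$ and $U$ inside $(X\oplus U)_N$. There $D$ lies in the closure of $U$, and $U$ is closed because it is complete. Hence $X\subset U$, and this inclusion is the required isometry $h$.

If $X$ is also of almost universal disposition, then by symmetry there is a dense $G_\delta$ set $\mathscr G'$ of amalgams for which $U\subset X$. The set $\mathscr G\cap\mathscr G'$ is dense, and for its members $X=U$, that is, $h$ is onto.
\end{proof}

\section{Miscellaneous remarks}\label{closing}

\subsection{Homogeneity}
The uniqueness theorem of \cite{cgk} comes with an estimate, which Theorem~\ref{generic} yields in an exact form.

\begin{corollary}
Let $X$ and $U$ be separable $p$-Banach spaces of almost universal disposition, $E\subset X$ a finite-dimensional subspace and $f:E\to U$ a linear map. Then
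$$
\inf_h\bigl\|h|_E-f\bigr\|^p=d(f),
$$
where $h$ runs over the surjective isometries from $X$ to $U$.
\end{corollary}

\begin{proof}
For a unit vector $e\in E$ and any isometry $h$ we have $|\,\|f(e)\|^p-1|\leq\|h(e)-f(e)\|^p$, so the infimum is at least $d(f)$.

Conversely, let $\eta>0$ and let $A$ be a finite $\eta$-net in the unit sphere of $E$, for the metric $\|z-w\|^p$. The amalgams $N$ with $N(e-f(e))<d(f)+\eta$ for all $e\in A$ form an open set, which is nonempty by Lemma~\ref{glue}. By Theorem~\ref{generic}, some surjective isometry $h$ satisfies $\|h(e)-f(e)\|^p<d(f)+\eta$ for all $e\in A$. Hence $\|h|_E-f\|^p\leq d(f)+\eta+(1+\|f\|^p)\eta$.
\end{proof}

In particular, if $f$ is an $\e'$-isometry for some $\e'<\e$, then $d(f)<\e^p$ and so $\|h|_E-f\|<\e$ for some surjective isometry $h$. This is \cite[Theorem 3.3]{cgk}.

\subsection{Origin of the ingredients}
Lemma~\ref{glue} is not new. It is a version, for partially defined maps, of the key lemma of Kubi\'s and Solecki \cite[Lemma 2.1]{ks}. Infimum formulas of this kind appear in \cite[Lemma 3.1]{cgk} and \cite[Section 1]{byh}.

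The recursion in Lemma~\ref{closed} is the standard construction of an existentially closed structure; see \cite[Chapter 8]{h}. Profiles are the quantifier-free types of \cite{byh}, where Gurari\u\i\ spaces are characterized, for $p=1$, by the density of realized types. A chain of norms on $c_{00}$ meeting countably many requirements is used in \cite[Section 2.4]{gk}. The requirements there are indexed by rational spaces, and a separate criterion is needed to recognize the limit.

The closest precedent for Section~\ref{sec:uni} is Ben Yaacov's idea \cite{by} of running the back-and-forth argument inside a compact space of bi-Kat\v etov functions, a space considered earlier by Uspenskij \cite{u}. The set $\A(X,U)$ is a linear analogue of it, and $O(x,r)$ corresponds to Ben Yaacov's notion of an $r$-total approximate isometry. Intersecting $\mathscr G$ with $\mathscr G'$ plays the role of the two competing strategies in \cite{game}. Baire category in spaces of norms is used in \cite{cddk} to show that the Gurari\u\i\ space is generic.

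What the present paper adds is the direct route through these ideas. Lemma~\ref{dense} follows from the definition of almost universal disposition in one step, and Lemma~\ref{closed} gives the exact extension property with no auxiliary class of spaces. Neither step uses duality, so both work for every $p\in(0,1]$.

\end{document}
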